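\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[Schr\"odinger maps without the K\"ahler condition]
{An elementary construction of the Schr\"odinger flow
into almost Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q55; Secondary 58J35, 46B70}
\keywords{Schr\"odinger map, almost Hermitian manifold, energy method,
nonlinear interpolation}

\begin{abstract}
We give a short proof of Chihara's theorem on the local solvability of the
Schr\"odinger map equation with a closed source and a compact almost Hermitian
target. The original proof uses a pseudodifferential operator on the pullback
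bundle to remove a loss of one derivative. We observe that nothing is lost if
the equation is differentiated in time instead of space. The Leibniz rule then
gives estimates in all Sobolev spaces of odd order, and a dyadic sum gives the
remaining orders together with continuity in time.
\end{abstract}
\maketitle

\section{Introduction}
\label{section:introduction}

Throughout, $(M,g)$ is a closed Riemannian manifold of dimension $m$ and
$(N,J,h)$ is a compact almost Hermitian manifold. We seek a map $u(t,x)$ into
$N$ such that
\begin{alignat}{2}
\p_tu&=J_u\tau(u)&\quad\text{in}\quad&[-T,T]\times M,
\label{equation:pde}\\
u(0,x)&=u_0(x)&\quad\text{in}\quad&M,
\label{equation:data}
\end{alignat}
where $\tau(u)$ is the tension field of $u(t):M\to N$. By Nash's theorem we may
regard $N$ as a Riemannian submanifold of some $\R^d$. Write $\Delta$ for the
Laplace--Beltrami operator of $M$, and $\Pi(y)$ for the orthogonal projection of
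$\R^d$ onto $T_yN$. Then $\tau(u)=\Pi(u)\Delta u$, and \eqref{equation:pde}
becomes
\[
\p_tu=A(u)\Delta u,\qquad A(y)=J_y\Pi(y),
\]
with a skew-symmetric $d\times d$ matrix $A(y)$.

For $N=\mathbb{S}^2$ this is the Landau--Lifshitz equation of ferromagnetism,
which Sulem, Sulem and Bardos \cite{SSB} solved locally on $\R^m$. For K\"ahler
targets, local solutions were constructed by Koiso \cite{koiso} on the circle
and by Ding and Wang \cite{DW} in higher dimensions; see also
\cite{KLPST,mcgahagan}. The K\"ahler condition allows covariant derivatives to
pass through $J$. Without it, the equation for a high spatial derivative of $u$
contains a first order term involving the derivative of $J$, and integration by
parts does not remove this term.

Chihara \cite{chihara} proved local existence and uniqueness without the
K\"ahler condition. He regularizes by a fourth order parabolic term, and cancels
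the first order term by a pseudodifferential operator on $u^{-1}TN$. That
operator depends on $u$, has a symbol of limited smoothness, and is patched
together from charts of both $M$ and $N$. The method is applied to a third order
flow in \cite{CO}. We know of no other proof of his theorem. The aim of this
note is to give one in which there is no term to cancel.

We first fix the function spaces. The symbols $\norm{\cdot}$ and $(\cdot,\cdot)$
refer to $L^2(M)$, and $\nabla$ is the gradient on $M$, applied to each component
of an $\R^d$-valued function. For real $s$ put
$\norm{v}_s=\norm{(1-\Delta)^{s/2}v}$, and for $s>m/2$ put
\[
H^s(M;N)=\{v\in H^s(M;\R^d)\mid v(M)\subset N\}.
\]
All constants may depend on $M$, $N$ and the embedding. We prove the following.

\begin{theorem}
\label{theorem:main}
Let $r$ be the smallest odd integer greater than $m/2+3$. For each $L>0$ there
is $T=T(L)>0$ with the following property. If $s\geqslant r$ is real and
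$u_0\in H^s(M;N)$ satisfies $\norm{u_0}_r\leqslant L$, then
\eqref{equation:pde}--\eqref{equation:data} has exactly one solution
$u\in C([-T,T];H^s(M;N))$.
\end{theorem}

Theorem~1 of \cite{chihara} is the case of even integers $s=2k>m/2+5$, with $T$
depending on the $H^{2k_0}$-norm of $u_0$, where $k_0$ is the least such $k$.
It follows from Theorem~\ref{theorem:main} because $r\leqslant m/2+5<2k_0$.
In \cite{chihara} the size of a map is expressed by
$\mathcal{N}_l(u)=(\sum_{j<l}\norm{\tilde\nabla^jdu}^2)^{1/2}$, where
$\tilde\nabla$ is the pullback connection. This makes no difference: for an
integer $l>m/2$, each of $\mathcal{N}_l(u)$ and $\norm{u}_l$ is bounded by a
fixed polynomial in the other (\cite{DW}, see \cite[Lemma~2.2]{ding}; the bounds
pass from smooth maps to $H^l(M;N)$ by density).

Here is the idea of the proof. The time derivative $U=\p_t^lu$ solves
\[
\p_tU=A(u)\Delta U+\sum_{j=1}^l\binom{l}{j}\,\p_t^j\bigl(A(u)\bigr)\,
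\p_t^{l-j}\Delta u.
\]
A time derivative counts as two space derivatives. Hence moving one of them from
$\Delta u$ to $A(u)$ lowers the order by two, and the sum has order $2l$, like
$U$ itself. The leading term disappears when it is paired with $\Delta U$,
because $A(u)$ is skew-symmetric. This gives a bound for $\norm{\nabla U}$, and so
for $\norm{u}_{2l+1}$, which is linear in the highest norm of the data. All other
orders, in particular the even ones, follow by interpolation between this bound
and an $H^1$-estimate for differences. We need no pseudodifferential operators,
no curvature identities and no weak limits.

The ingredients have precedents. The closest is the work of Chen and Wang
\cite{CW1,CW2}, who use the energies $\norm{\p_t^lu}_1$ for maps from bounded
domains of dimension at most three into $\mathbb{S}^2$, because time derivatives
respect the Neumann condition. Energies containing $\p_tu$ also appear in
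\cite{dLG}. Our point is that the energies $\norm{\p_t^lu}_1$ are insensitive to
the K\"ahler condition, and that they suffice for the whole theorem. We take the
second order regularization from \cite{DW}, and the $H^1$-estimate for
differences from the uniqueness proof in \cite{chihara}. Smoothing the data while
the viscosity tends to zero is the device of Bona and Smith \cite{BSm}. The final
summation is an instance of nonlinear interpolation \cite{tartar,BSc,ABITZ}.
Each of these steps is proved below.

In Section~\ref{section:approximation} we solve the regularized equation for
smooth data. Section~\ref{section:proof} contains the two estimates and the
proof of Theorem~\ref{theorem:main}.

\section{Parabolic Regularization}
\label{section:approximation}

For $\ep\in[0,1]$ we consider $\p_tu=(\ep+J_u)\tau(u)$, that is,
\begin{equation}
\p_tu=A_\ep(u)\Delta u,\qquad A_\ep=A+\ep\Pi.
\label{equation:pde-ep}
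\end{equation}
The goal of this section is a standard fact about parabolic systems, whose proof
we include for completeness.

\begin{lemma}
\label{lemma:parabolic}
Let $\ep\in(0,1]$ and $f\in C^\infty(M;N)$. Then \eqref{equation:pde-ep} has a
smooth solution $u:[0,T_\ep]\times M\to N$ with $u(0)=f$, where $T_\ep>0$ depends
only on $\ep$ and an upper bound for $\norm{f}_{r+1}$.
\end{lemma}

One notation will cover all the remainders in this paper. Cover $M$ by finitely
many coordinate balls, each relatively compact in a larger chart. For a smooth
map $v:M\to\R^d$ put $V=(\p^\alpha v)_{|\alpha|\leqslant2}$ in each ball. For an
integer $l\geqslant2$, the symbol $R_l$ stands for any expression in $v$ whose
components in each ball are finite sums of terms
\begin{equation}
F(x,V)\,\p^{\alpha_1}V_{a_1}\dotsm\p^{\alpha_p}V_{a_p},
\qquad p\geqslant0,\quad|\alpha_i|\geqslant1,\quad
\sum_i|\alpha_i|\leqslant l-2.
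\label{equation:monomial}
\end{equation}
Here $F$ is a smooth function which does not depend on $v$, but may depend
polynomially on $\ep$. Thus an $R_2$ is a smooth function of $x$ and of the
derivatives of $v$ up to order two, and every $R_l$ is also an $R_{l+1}$.

\begin{lemma}
\label{lemma:calculus}
\ \begin{enumerate}
\item[(i)] $R_lR_{l'}=R_{l+l'-2}$ and $\p^\alpha R_l=R_{l+|\alpha|}$.
\item[(ii)] Let $B$ be a smooth matrix function on $\R^d$, and let $D$ be a
linear differential operator on $M$ of order $k\geqslant1$, applied
componentwise. If $W=R_l$, then
\[
D\bigl(B(v)W\bigr)=B(v)DW+R_{l+k-1}.
\]
\item[(iii)] $\norm{R_l}\leqslant C(1+\norm{v}_l)$ for $\ep\in[0,1]$, where $C$
depends only on the expression and an upper bound for $\norm{v}_{C^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the product and chain rules. In (ii) the remainder is a
combination of terms $\p^\beta(B(v))\,\p^\gamma W$ with $|\beta|\geqslant1$ and
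$|\beta|+|\gamma|\leqslant k$. First derivatives of $B(v)$ are of the form $R_2$,
so $\p^\beta(B(v))=R_{|\beta|+1}$, and (i) applies.

For (iii) we use the Gagliardo--Nirenberg inequality \cite{nirenberg} on a ball,
\[
\norm{\p^\alpha V}_{L^{2q/|\alpha|}}
\leqslant C\norm{V}_{L^\infty}^{1-|\alpha|/q}\norm{V}_{H^q}^{|\alpha|/q},
\qquad1\leqslant|\alpha|\leqslant q,
\]
as in the usual proof of Moser's estimates. The factor $F(x,V)$ in
\eqref{equation:monomial} is bounded. If $p\geqslant1$, take
$q=\sum|\alpha_i|\leqslant l-2$. By H\"older's inequality the $L^2$-norm of the
product is at most
$C\norm{V}_{L^\infty}^{p-1}\norm{V}_{H^q}\leqslant C\norm{v}_l$.
\end{proof}

Next we extend the coefficients to $\R^d$. Choose $\delta>0$ and
$\pi\in C_0^\infty(\R^d;\R^d)$ such that $\pi$ is the nearest point projection
onto $N$ in $N_\delta=\{y\mid\operatorname{dist}(y,N)<\delta\}$. Extend $\Pi$ by
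$\Pi=d\pi$. Extend $A$ to a smooth, compactly supported, skew-symmetric matrix
function with $A(y)=A(\pi(y))$ in $N_\delta$. For $y\in N_\delta$, both $\Pi(y)$
and $A(y)$ map $\R^d$ into $T_{\pi(y)}N$. The chain rule gives
\begin{equation}
\Delta\bigl(\pi(v)\bigr)=\Pi(v)\Delta v+Q(v),\qquad
Q(v)=\sum_{i,j}g^{ij}\,d^2\pi(v)(\p_iv,\p_jv).
\label{equation:chain}
\end{equation}
Since $Q(v)$ contains no second derivatives of $v$, we have
\begin{equation}
DQ(v)=R_{k+1}\quad\text{if $D$ has order $k\geqslant1$.}
\label{equation:Q}
\end{equation}
Finally, let $\lambda\geqslant1$ run through the eigenvalues of
$(1-\Delta)^{1/2}$, let $v_\lambda$ be the component of $v$ in the corresponding
eigenspace, and put $P_jv=\sum_{\lambda\leqslant2^j}v_\lambda$.

\begin{proof}[Proof of Lemma~\ref{lemma:parabolic}]
We first solve the $\R^d$-valued system
\begin{equation}
\p_tv=A_\ep(v)\Delta v+\ep\Delta\bigl(v-\pi(v)\bigr)
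=\bigl(\ep+A(v)\bigr)\Delta v-\ep Q(v),\qquad v(0)=f,
\label{equation:ambient}
\end{equation}
by Galerkin's method. Applying $P_j$ to the right hand side and to $f$, we obtain
an ordinary differential equation in the range of $P_j$. Let $v$ be its solution
and put $W=(1-\Delta)^lv$, $l\geqslant1$. Lemma~\ref{lemma:calculus},
\eqref{equation:Q} and one integration by parts give
\begin{align*}
\frac12\frac{d}{dt}\norm{W}^2
&=\bigl((\ep+A(v))\Delta W+R_{2l+1},W\bigr)\\
&\leqslant-\ep\norm{\nabla W}^2+C\bigl(1+\norm{W}+\norm{\nabla W}\bigr)\norm{W}
\leqslant\frac{C'}{\ep}\bigl(1+\norm{W}^2\bigr),
\end{align*}
because $(A(v)\nabla W,\nabla W)=0$. The constants depend only on $l$ and a bound
for $\norm{v}_{C^2}$. For $2l=r+1$, $\norm{W}$ controls $\norm{v}_{C^2}$. Hence
$v$ exists and is bounded in $H^{r+1}$ on an interval $[0,T_\ep]$ as in the
statement, uniformly in $j$. On this interval Gronwall's inequality bounds every
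Sobolev norm of $v$, and the equation bounds every Sobolev norm of $\p_tv$. By the
theorems of Rellich and Arzel\`a--Ascoli, a subsequence converges in
$C([0,T_\ep];H^l)$ for all $l$. The limit, again called $v$, is a smooth solution
of \eqref{equation:ambient}.

It remains to see that $v$ stays on $N$, and here we argue as for the harmonic
map heat flow (compare \cite[Section~2]{chihara}). Put $\rho=v-\pi(v)$. As long as
$v$ takes values in $N_\delta$, the vector $\rho$ is normal to $T_{\pi(v)}N$, while
\[
\p_t\rho-\ep\Delta\rho=A_\ep(v)\Delta v-\Pi(v)\p_tv\in T_{\pi(v)}N.
\]
Therefore $\frac{d}{dt}\norm{\rho}^2=-2\ep\norm{\nabla\rho}^2\leqslant0$. Since
$\rho(0)=0$, we get $\rho=0$, and $v$ never leaves $N_\delta$. Thus
\eqref{equation:ambient} reduces to \eqref{equation:pde-ep}.
\end{proof}

\section{Uniform Energy Estimates}
\label{section:proof}

We prove two estimates which are uniform in $\ep$, and then deduce
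Theorem~\ref{theorem:main}. The almost Hermitian structure enters only through
\begin{equation}
\langle A_\ep(y)\xi,\xi\rangle\geqslant0,\qquad
|A_\ep(y)^l\xi|\geqslant|\Pi(y)\xi|
\qquad(y\in N,\ \xi\in\R^d,\ l\geqslant1).
\label{equation:algebra}
\end{equation}
Indeed, the left hand sides equal $\ep|\Pi(y)\xi|^2$ and
$(1+\ep^2)^{l/2}|\Pi(y)\xi|$, since $J_y$ is a skew-symmetric isometry of $T_yN$.

\begin{lemma}
\label{lemma:odd}
Let $\ep\in[0,1]$ and $T\leqslant1$. Let $u:[0,T]\times M\to N$ be a smooth
solution of \eqref{equation:pde-ep} with $\sup_t\norm{u(t)}_{C^2}\leqslant K$.
Then for every integer $l\geqslant1$,
\[
\norm{u(t)}_{2l+1}\leqslant C(l,K)\bigl(1+\norm{u(0)}_{2l+1}\bigr),
\qquad t\in[0,T].
\]
\end{lemma}

\begin{proof}
The remainders are now formed with $v=u(t)$, and $A_\ep$, $\Pi$ are evaluated at
$u$. By the equation, $\p_tu=R_2$ and $\p_tA_\ep=R_2$. Hence $\p_tV=R_4$, and so
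$\p_tR_k=R_{k+2}$ for every $k$. In particular
\[
\p_t^ju=R_{2j},\qquad\p_t^jA_\ep=R_{2j},\qquad\p_t^{j-1}\Delta u=R_{2j}
\qquad(j\geqslant1).
\]
Put $U=\p_t^lu$ and $E=1+\norm{\nabla U}^2$. The Leibniz rule gives
\[
\p_tU=A_\ep\Delta U+\sum_{j=1}^lR_{2j}R_{2l-2j+2}=A_\ep\Delta U+R_{2l}.
\]
By \eqref{equation:algebra} and Lemma~\ref{lemma:calculus},
\begin{equation}
\frac12\frac{dE}{dt}=-(A_\ep\Delta U,\Delta U)+(\nabla R_{2l},\nabla U)
\leqslant C\bigl(1+\norm{u}_{2l+1}\bigr)E^{1/2}.
\label{equation:energy}
\end{equation}
The lemma follows from \eqref{equation:energy} and Gronwall's inequality once we
know that
\begin{equation}
C^{-1}E^{1/2}\leqslant1+\norm{u}_{2l+1}\leqslant CE^{1/2}.
\label{equation:equivalence}
\end{equation}

The first inequality holds because $\nabla U=R_{2l+1}$. For the second we estimate
the tangential and normal parts of $\nabla\Delta^lu$. With the convention $R_1=0$,
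we have
\[
\p_t^ju=A_\ep^j\Delta^ju+R_{2j-1}\qquad(j\geqslant1).
\]
For $j=1$ this is the equation. The inductive step follows by applying $\p_t$,
since $(\p_tA_\ep^j)\Delta^ju=R_{2j}$, and
$\Delta^j(A_\ep\Delta u)=A_\ep\Delta^{j+1}u+R_{2j+1}$ by
Lemma~\ref{lemma:calculus}(ii). Taking $j=l$ and applying $\nabla$, we get
\begin{equation}
A_\ep^l\nabla\Delta^lu=\nabla U+R_{2l}.
\label{equation:tangential}
\end{equation}
On the other hand, $\pi(u)=u$, so \eqref{equation:chain} reads
$(1-\Pi)\Delta u=Q(u)$. Applying $\nabla\Delta^{l-1}$ and using
Lemma~\ref{lemma:calculus}(ii) and \eqref{equation:Q}, we get
\begin{equation}
(1-\Pi)\nabla\Delta^lu=R_{2l}.
\label{equation:normal}
\end{equation}
Now \eqref{equation:algebra}, \eqref{equation:tangential},
\eqref{equation:normal} and Lemma~\ref{lemma:calculus}(iii) yield
\[
\norm{u}_{2l+1}\leqslant C\bigl(\norm{\nabla\Delta^lu}+\norm{u}\bigr)
\leqslant C\bigl(E^{1/2}+\norm{u}_{2l}\bigr).
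\]
For every $\eta>0$ we have
$\norm{u}_{2l}\leqslant\eta\norm{u}_{2l+1}+C_\eta\norm{u}$, and $\norm{u}$ is
bounded because $N$ is compact. Taking $\eta$ small proves
\eqref{equation:equivalence}.
\end{proof}

For differences we shall use the following consequence of the mean value theorem.
If $B$ is smooth and compactly supported in $\R^d$, then
\begin{equation}
\norm{B(u)-B(v)}_1\leqslant C_B\bigl(1+\norm{v}_{C^1}\bigr)\norm{u-v}_1.
\label{equation:lipschitz}
\end{equation}

\begin{lemma}
\label{lemma:difference}
Let $T\leqslant1$, and let $u,v\in C([0,T];H^r(M;N))$ solve
\eqref{equation:pde-ep} with parameters $\ep,\ep'\in[0,1]$ respectively. If
$\norm{u(t)}_r,\norm{v(t)}_r\leqslant K$ on $[0,T]$, then
\[
\norm{u(t)-v(t)}_1\leqslant C(K)\bigl(\norm{u(0)-v(0)}_1+|\ep-\ep'|\bigr),
\qquad t\in[0,T].
\]
\end{lemma}

\begin{proof}
The difference $w=u-v\in C^1([0,T];H^{r-2})$ satisfies
\[
\p_tw=A_\ep(u)\Delta w+G,\qquad G=\bigl(A_\ep(u)-A_{\ep'}(v)\bigr)\Delta v.
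\]
Since $H^r\subset C^3$, \eqref{equation:lipschitz} gives
$\norm{G}_1\leqslant C(\norm{w}_1+|\ep-\ep'|)$. Pairing the equation with
$w-\Delta w$, we find
\[
\frac12\frac{d}{dt}\norm{w}_1^2
\leqslant(A_\ep(u)\Delta w,w)-(A_\ep(u)\Delta w,\Delta w)+\norm{G}_1\norm{w}_1.
\]
The first term on the right is at most $C\norm{w}_1^2$ after an integration by
parts, and the second can be dropped by \eqref{equation:algebra}. Gronwall's
inequality finishes the proof.
\end{proof}

We turn to Theorem~\ref{theorem:main}. Reversing time replaces $J$ by $-J$, so it
is enough to consider $t\geqslant0$. Since $r-1>m/2+2$, there is a constant $c$
with $\norm{v}_{C^2}\leqslant c\norm{v}_{r-1}$ for all $v$.

\begin{proof}[Existence]
We begin by smoothing the data. We have $\norm{P_ju_0}_{C^2}\leqslant cL$, and
$\norm{u_0-P_ju_0}_{C^2}\leqslant c2^{-j}L<\delta$ for $j\geqslant j_0=j_0(L)$.
From now on $j\geqslant j_0\geqslant0$. The maps $f_j=\pi(P_ju_0)$ are smooth and
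$N$-valued. By Lemma~\ref{lemma:calculus}(iii), \eqref{equation:lipschitz} and
$u_0=\pi(u_0)$,
\begin{equation}
\norm{f_j}_q\leqslant C(q,L)\bigl(1+\norm{P_ju_0}_q\bigr),\qquad
\norm{f_j-u_0}_1\leqslant C(L)\norm{(1-P_j)u_0}_1
\label{equation:smoothing}
\end{equation}
for all integers $q\geqslant2$. In particular $\norm{f_j}_r\leqslant L'$, where
$L'$ depends only on $L$.

Let $u^{(j)}$ be the maximal smooth solution of \eqref{equation:pde-ep} with
$\ep=2^{-js}$ and initial value $f_j$. It exists and is unique by
Lemmas~\ref{lemma:parabolic} and \ref{lemma:difference}. Call its interval of
existence $[0,T_j^*)$, and put $K=cL'+1$. Suppose that
$\norm{u^{(j)}}_{C^2}\leqslant K$ on $[0,t]$, where $t\leqslant1$ and $t<T_j^*$.
Then $\norm{u^{(j)}(t)-f_j}\leqslant Ct$ by the equation, and
$\norm{u^{(j)}(t)}_r\leqslant C$ by Lemma~\ref{lemma:odd}. Hence
\[
\norm{u^{(j)}(t)-f_j}_{C^2}
\leqslant c\norm{u^{(j)}(t)-f_j}^{1/r}\norm{u^{(j)}(t)-f_j}_r^{1-1/r}
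\leqslant C_0t^{1/r},
\]
where $C_0$ depends only on $L$. Fix $T=T(L)\in(0,1]$ with
$C_0T^{1/r}\leqslant1/2$. For $t\leqslant T$ the assumed bound $K$ improves to
$K-1/2$, so by continuity it holds on all of $[0,T]\cap[0,T_j^*)$.
Lemma~\ref{lemma:odd} bounds $\norm{u^{(j)}}_{r+2}$ on this set. By
Lemma~\ref{lemma:parabolic} the solution can then be continued from any point of
the set for a time independent of that point. Thus $T_j^*>T$.

The sequence $u^{(j)}$ is therefore bounded in $C([0,T];H^r)$. Put
$w^{(j)}=u^{(j+1)}-u^{(j)}$ and fix an odd integer $q>s$.
Lemmas~\ref{lemma:difference} and \ref{lemma:odd}, together with
\eqref{equation:smoothing}, give for $t\in[0,T]$
\begin{equation}
\begin{aligned}
\norm{w^{(j)}(t)}_1&\leqslant C\bigl(2^{-js}+\norm{(1-P_j)u_0}_1\bigr),\\
\norm{w^{(j)}(t)}_q&\leqslant C\bigl(1+\norm{P_{j+1}u_0}_q\bigr).
\end{aligned}
\label{equation:two}
\end{equation}
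The first bound is $O(2^{-j})$. So $u^{(j)}$ converges in $C([0,T];H^1)$, and by
the $H^r$-bound also in $C([0,T];H^{r-1})\subset C([0,T];C^2)$. The limit $u$ is
$N$-valued and solves \eqref{equation:pde}--\eqref{equation:data}.
\end{proof}

\begin{proof}[Uniqueness]
Apply Lemma~\ref{lemma:difference} with $\ep=\ep'=0$.
\end{proof}

\begin{proof}[Continuity in time]
It remains to prove that $u\in C([0,T];H^s)$. We show that $u^{(j)}$ is a Cauchy
sequence in this space. Put
\[
\omega_j(\lambda)=4^{j(s-1)}\lambda^2+4^{j(s-q)}\lambda^{2q},\qquad
\kappa_j=\sup_{t\in[0,T]}\sum_\lambda\omega_j(\lambda)\norm{w^{(j)}_\lambda(t)}^2.
\]
The last sum equals
$4^{j(s-1)}\norm{w^{(j)}(t)}_1^2+4^{j(s-q)}\norm{w^{(j)}(t)}_q^2$. Since $1<s<q$,
the bounds \eqref{equation:two} and summation of geometric series in $j$ give
\begin{align*}
\sum_j\kappa_j
&\leqslant C+C\sum_\lambda\norm{(u_0)_\lambda}^2
\Biggl(\sum_{2^j<\lambda}4^{j(s-1)}\lambda^2
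+\sum_{2^{j+1}\geqslant\lambda}4^{j(s-q)}\lambda^{2q}\Biggr)\\
&\leqslant C+C\sum_\lambda\lambda^{2s}\norm{(u_0)_\lambda}^2
=C\bigl(1+\norm{u_0}_s^2\bigr)<\infty.
\end{align*}
In the same way,
\[
\sum_j\frac1{\omega_j(\lambda)}
\leqslant\sum_{2^j\geqslant\lambda}4^{-j(s-1)}\lambda^{-2}
+\sum_{2^j<\lambda}4^{j(q-s)}\lambda^{-2q}
\leqslant C\lambda^{-2s}.
\]
For $b>a\geqslant j_0$ and $t\in[0,T]$, the Cauchy--Schwarz inequality now yields
\begin{align*}
\norm{u^{(b)}(t)-u^{(a)}(t)}_s^2
&=\sum_\lambda\lambda^{2s}\Biggl\lVert\sum_{j=a}^{b-1}w^{(j)}_\lambda(t)\Biggr\rVert^2\\
&\leqslant C\sum_\lambda\sum_{j=a}^{b-1}\omega_j(\lambda)\norm{w^{(j)}_\lambda(t)}^2
\leqslant C\sum_{j\geqslant a}\kappa_j.
\end{align*}
The right hand side tends to zero as $a\to\infty$. Hence $u^{(j)}\to u$ in
$C([0,T];H^s)$, and Theorem~\ref{theorem:main} is proved.
\end{proof}

\end{document}
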